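\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\oS}{\overline{S}}
\newcommand{\oM}{\overline{M}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\fm}{\mathfrak{m}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\title{On the Tjurina number of surfaces\\ without Jacobian syzygies of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X\subset\PP^3$ be a complex surface of degree $d$ with isolated
singularities, and let $r$ be the least degree of a relation between the
partial derivatives of its equation. We improve the upper bound of du~Plessis
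and Wall for the total Tjurina number of $X$ in the whole range $2r\geq d$.
This answers a question of Dimca and Sticlaru. In this range the old bound
increases with $r$, while the new one decreases from about $3d^3/4$ to about
$2d^3/3$. It is attained for $r=d-2$ in every degree $d\geq4$, and is within
one of the maximum for $r=d/2$. The bound holds for any four forms of equal
degree with finitely many common zeros.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $X=\{f=0\}\subset\PP^3$ be a complex surface of degree $d\geq3$ with only
isolated singularities, and put $m=d-1$. The {\em total Tjurina number}
$\tau(X)$ is the length of the scheme defined by the partial derivatives
$f_0,\ldots,f_3$ of $f$. A {\em Jacobian syzygy} of degree $k$ is a relation
$\sum a_if_i=0$ with forms $a_i$ of degree $k$, not all zero. Let $r=r(X)$ be
the least degree of such a syzygy. The Koszul relations show that $r\leq m$.
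We put
\[
   w=2r-m .
\]
Du~Plessis and Wall \cite{dpw2} proved that
\begin{equation}\label{eq:old}
   \tau(X)\leq m^3-mr(m-r)=\frac34\,m^3+\frac14\,mw^2 .
\end{equation}
For $2r<d$ this bound is attained by suspensions of free plane curves
\cite[remark 3.4]{ds}. For $2r\geq d$ it gets weaker as $r$ grows, and for
$r=m$ it is just B\'ezout's bound $m^3$.

The corresponding inequality for plane curves has the same drawback, and there
du~Plessis and Wall \cite{dpw1} found a correction term: if $2r\geq d$, one may
subtract $\binom{w+1}{2}$. Dimca and Sticlaru \cite[remark 3.4]{ds} pose the
problem of improving (\ref{eq:old}) for surfaces with $2r\geq d$. We show that
\begin{equation}\label{eq:new}
   \tau(X)\leq\frac34\,m^3-\frac1{12}\,mw(w+4)
   \qquad\text{if } d/2\leq r\leq d-2,
\end{equation}
with a further small gain if $w\equiv1\bmod3$. The remaining case $r=d-1$ is
easy: there $\tau(X)\leq\frac23(m^3-m)$.

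Syzygies are dual to the defects of the linear systems through the singular
scheme \cite{dimca}. This reduces (\ref{eq:new}) to a bound for the number of
syzygies of degree $m-2$, which we estimate on a generic plane. The difficulty
is that the plane can carry syzygies of degree less than $r$. We bound their
number by differentiating them with respect to the coefficients of the plane.
Moving the linear section in this way is the method of Grauert and M\"ulich
\cite{gm}, and of the lifting theorems for space curves of Laudal
\cite{laudal} and Strano \cite{strano}; see also \cite{green}. Here it produces
a reflexive sheaf of rank two on $\PP^3$. The term $w(w+4)/12$ is then
Hartshorne's lower bound \cite{h2} for the normalized second Chern class of
such a sheaf without sections.

Section 1 collects the facts on syzygies and their restrictions which we need.
In section 2 we lift syzygies from the generic plane and prove the bound for
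arbitrary four forms (theorem \ref{thm:forms}). Section 3 gives the application
to surfaces (theorem \ref{thm:surfaces}) and the examples on sharpness. For
$d/2<r<d-2$ we obtain equality only with forms which need not be the partial
derivatives of one polynomial. So the exact maximum of $\tau(X)$ for these $r$
is not determined here.

\section{Syzygies and plane sections}

Let $S=\CC[x_0,\ldots,x_3]$, and let $g_0,\ldots,g_3\in S$ be forms of degree
$m\geq2$ with finitely many common zeros in $\PP^3$. They generate an ideal
$J$, which defines a scheme $Z$ of finite length $\tau$. After replacing the
$g_i$ by general linear combinations, we may assume that $g_1,g_2,g_3$ is a
regular sequence. Let
\[
   M=\Big\{(a_0,\ldots,a_3)\in S^4 \;\Big|\; \sum a_ig_i=0\Big\},
\]
graded by the degree of the $a_i$. The associated sheaf
$E=\ker(\cO^4\to\cO(m))$ is reflexive, and $H^0(E(j))=M_j$.

We use the Cayley--Bacharach theorem in the following form
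(\cite{dgo}, \cite[theorem CB7]{egh}). Let $W\subset\PP^n$ be a finite complete
intersection of type $(d_1,\ldots,d_n)$, let $Z\subseteq W$ be a subscheme, and
put $s=\sum d_i-n-1$. Then
\begin{equation}\label{eq:cb}
   h^1(\cI_Z(s-i))=\dim\big((I_W:I_Z)/I_W\big)_i .
\end{equation}
For Jacobian ideals, the next lemma also follows from \cite{dimca}.

\begin{lemma}\label{lem:defect}
We have $\tau\leq\frac13(2m^3+m)+2\dim M_{m-2}$. If $M_{m-1}=0$, then
$\tau\leq\frac23(m^3-m)$.
\end{lemma}

\begin{proof}
Let $I_W=(g_1,g_2,g_3)$. This ideal is saturated, so
$I_W:I_Z=I_W:J=I_W:g_0$. In degrees $i<m$ it has no nonzero elements, and its
generators have no syzygies. Hence the coordinate $a_0$ identifies $M_i$ with
$((I_W:I_Z)/I_W)_i$ for $i<m$.

Let $k\in\{m-2,m-1\}$. By (\ref{eq:cb}), the defect $h^1(\cI_Z(k+m))$ equals
$\dim M_{2m-4-k}$. Therefore
\begin{align*}
   \tau&\leq\dim(S/J)_{k+m}+h^1(\cI_Z(k+m))\\
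       &=\binom{k+m+3}{3}-4\binom{k+3}{3}+\dim M_k+\dim M_{2m-4-k}.
\end{align*}
The two values of $k$ give the two assertions.
\end{proof}

Now let $K=\CC(t_1,t_2,t_3)$ and $h=x_0-t_1x_1-t_2x_2-t_3x_3$. The {\em generic
plane} $H=\{h=0\}\subset\PP^3_K$ has the coordinate ring
\[
   \oS=(K\otimes S)/(h)\cong K[x_1,x_2,x_3].
\]
Let $\oM\subset\oS^4$ be the module of all syzygies of $g_0,\ldots,g_3$ over
$\oS$. Put
\[
   q_j=\dim_K\oM_j,\qquad v_j=q_j-q_{j-1},
\]
and let $\rho_j$ be the rank of the submodule generated by $\oM_j$. The
sequence $\rho_j$ is nondecreasing. Let $e$ be the least degree with $q_e>0$.
The restriction map $K\otimes M\to\oM$ has kernel $h\,(K\otimes M)$, so
\begin{equation}\label{eq:restrict}
   \dim M_j-\dim M_{j-1}\leq q_j .
\end{equation}

\begin{lemma}\label{lem:middle}
$v_{m-1}=m$.
\end{lemma}

\begin{proof}
The generic plane misses the finite set $\{g_1=g_2=g_3=0\}$. So
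$C=\oS/(g_1,g_2,g_3)$ is an artinian Gorenstein algebra with socle degree
$3m-3$. On $A=C/(0:g_0)$, the rule $(a,b)\mapsto abg_0$ defines a perfect
pairing $A_{m-2}\times A_{m-1}\to C_{3m-3}$. As in the previous proof,
$\dim A_j=\binom{j+2}{2}-q_j$ for $j<m$. Thus
$q_{m-1}-q_{m-2}=\binom{m+1}{2}-\binom m2=m$.
\end{proof}

Part ii) of the following lemma is an elementary case of persistence in the
sense of Gotzmann \cite{gotzmann}.

\begin{lemma}\label{lem:growth}
Let $j\geq e$, and let $N\subseteq\oM$ be the submodule generated by the
elements of degree at most $j$.
\begin{itemize}
\item[i)] $v_j\geq\rho_j$ and $v_{j+1}\geq v_j+\rho_j$.
\item[ii)] If $v_{j+1}=v_j+\rho_j$, then $N_{j+1}=\oM_{j+1}$, and for all
   $i\geq j$
   \[
      \dim N_i-\dim N_{i-1}=v_j+\rho_j(i-j),\qquad H^1(H,\tN(i))=0 .
   \]
\item[iii)] If $\rho_j\geq2$ and $j\leq m-1$, then $v_j\leq2j+2-m$.
\item[iv)] If $\rho_j=1$, then $N=\oS\sigma$ for a syzygy $\sigma$ of degree
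   $e$ whose components have no common factor. In particular $v_j=j-e+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\ell\in\oS$ be a general linear form, and put $T=\oS/(\ell)$ and
$V=\oM/\ell\oM$. Then $V$ is a submodule of $T^4$, and $\dim V_i=v_i$. Choose a
nonzero minor of size $\rho_j$ in a matrix whose rows span $\oM_j$. We may
assume that $\ell$ does not divide it. Then the submodule $V'\subseteq V$
generated by $V_j$ has rank $\rho_j$, and so $v_j\geq\rho_j$.

The module $V'$ is torsion free over a polynomial ring in two variables. Hence
the kernel of $T(-j)^{v_j}\to V'$ is free of rank $v_j-\rho_j$, with generators
of degrees at least $j+1$. If $b$ of them have degree $j+1$, then
\[
   v_{j+1}\geq\dim V'_{j+1}=2v_j-b\geq v_j+\rho_j .
\]
This proves i).

In the case of equality we get $V'_{j+1}=V_{j+1}$, hence $N_{j+1}=\oM_{j+1}$.
We also get $b=v_j-\rho_j$, hence a resolution
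\begin{equation}\label{eq:linear}
   0\longrightarrow T(-j-1)^{v_j-\rho_j}\longrightarrow T(-j)^{v_j}
    \longrightarrow V'\longrightarrow0 .
\end{equation}
The module $(N/\ell N)_{\geq j}$ is generated in degree $j$. It maps onto $V'$,
bijectively in the degrees $j$ and $j+1$. As all relations of $V'$ are
generated in degree $j+1$, this map is an isomorphism. Now (\ref{eq:linear})
gives the formula for $\dim N_i-\dim N_{i-1}$. It also shows that
$V'_i=H^0((\tN/\ell\tN)(i))$ for $i\geq j$. So for $i\geq j$ the map
$H^0(\tN(i))\to H^0((\tN/\ell\tN)(i))$ is surjective, and
$H^1(\tN(i-1))\to H^1(\tN(i))$ is injective. These groups vanish for $i\gg0$,
and ii) follows.

For iii), combine i) with lemma \ref{lem:middle} to get
$m=v_{m-1}\geq v_j+2(m-1-j)$.

In case iv), all elements of $N$ are proportional over the quotient field of
$\oS$. Divide a nonzero homogeneous element of $N$ by the greatest common
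divisor of its components. The result $\sigma$ is again a syzygy, and every
element of $\oS^4$ proportional to $\sigma$ lies in $\oS\sigma$.
\end{proof}

\section{Lifting from the generic plane}

For $1\leq\alpha,\beta\leq3$ consider the derivation
\[
   D_{\alpha\beta}=x_\alpha\frac{\partial}{\partial t_\beta}
                  -x_\beta\frac{\partial}{\partial t_\alpha}
\]
of $K\otimes S$. It annihilates $h$ and all elements of $S$, in particular the
$g_i$. So it acts on $\oS$, and componentwise on $\oM$, raising degrees by one.
These operators satisfy
\begin{equation}\label{eq:identity}
   x_1D_{23}+x_2D_{31}+x_3D_{12}=0 .
\end{equation}
We call a graded submodule $N\subseteq\oM$ {\em invariant} if all
$D_{\alpha\beta}$ map it to itself. By the Leibniz rule it is enough to check
this on generators.

Let $\iota\colon H\to\PP^3_\CC$ be the natural morphism, and write
$F_H=\iota^*F$ for a sheaf $F$ on $\PP^3_\CC$.

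\begin{proposition}\label{prop:lift}
For every invariant submodule $N\subseteq\oM$ there is a reflexive subsheaf
$F\subseteq E$ with $F_H=\tN^{\vee\vee}$.
\end{proposition}

\begin{proof}
The plane $H$ is covered by the charts $x_\alpha\neq0$, $\alpha=1,2,3$. By
symmetry we work in the chart $x_3=1$. There $\PP^3$ has the coordinate ring
$R=\CC[x_0,x_1,x_2]$. On $H$ we have $t_3=x_0-t_1x_1-t_2x_2$, so the coordinate
ring $R'$ of $H$ is a localization of $R[t_1,t_2]$. In particular $\iota$ is
flat, and $E_H$ is the sheaf associated to $\oM$. The operators $D_{31}$ and
$D_{32}$ become the $R$-linear derivations $\partial/\partial t_1$ and
$\partial/\partial t_2$ of $R'$.

Let $F'\subseteq E$ be the kernel of $E\to\iota_*(E_H/\tN)$. It is a coherent
subsheaf. Denote the modules of sections of $E$, $F'$ and $\tN$ on our chart by
$E^\circ$, $F^\circ$ and $N^\circ$. Then
$N^\circ\subseteq E^\circ\otimes_RR'$ and $F^\circ=N^\circ\cap E^\circ$. The
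$R[t_1,t_2]$-module $N^\circ\cap E^\circ[t_1,t_2]$ is closed under both
derivations. Using the operators $t_\alpha\partial/\partial t_\alpha$, we see
that with any polynomial it contains each of its terms. Differentiating, we see
that it contains each coefficient, because the characteristic is zero. So it
equals $F^\circ[t_1,t_2]$, and localization gives $N^\circ=F^\circ\otimes_RR'$.

Hence $F'_H=\tN$. Put $F=(F')^{\vee\vee}$. This is a subsheaf of $E$ since $E$
is reflexive, and duals commute with the flat pull back $\iota^*$.
\end{proof}

For the rest of this section we fix an integer $r$ with
\begin{equation}\label{eq:hyp}
   m\leq2r,\qquad r\leq m-1,\qquad M_{r-1}=0,
\end{equation}
and we put $w=2r-m$.

\begin{lemma}\label{lem:rankone}
\begin{itemize}
\item[i)] Suppose that $e<r$. Then $\rho_{e+1}\geq2$. If moreover $\rho_e=1$,
   then $v_{e+1}\geq v_e+3$.
\item[ii)] $v_j\leq2j+2-m$ for $r\leq j\leq m-1$.
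\end{itemize}
\end{lemma}

\begin{proof}
i) We may assume that $\rho_e=1$. Then $\oM_e=K\sigma$ with $\sigma$ as in lemma
\ref{lem:growth}~iv), and $v_e=1$. Suppose that $v_{e+1}\leq3$. Then
$q_{e+1}\leq4$, so $\oM_{e+1}=\oS_1\sigma+K\sigma'$, where $\sigma'$ is zero or
not proportional to $\sigma$. Write
$D_{\alpha\beta}\sigma\equiv c_{\alpha\beta}\sigma'\bmod\oS\sigma$ with
$c_{\alpha\beta}\in K$. By (\ref{eq:identity}),
\[
   (c_{23}x_1+c_{31}x_2+c_{12}x_3)\,\sigma'\in\oS\sigma .
\]
So all $c_{\alpha\beta}\sigma'$ vanish, and $\oS\sigma$ is invariant.
Proposition \ref{prop:lift} gives a reflexive subsheaf of $E$ of rank one which
restricts to $\cO_H(-e)$. It is isomorphic to $\cO(-e)$, so $M_e\neq0$. This
contradicts $e<r$. Therefore $v_{e+1}\geq4$, and lemma \ref{lem:growth}~iv)
shows that $\rho_{e+1}\geq2$.

ii) For $\rho_j=0$ this is clear, and for $\rho_j\geq2$ it is lemma
\ref{lem:growth}~iii). If $\rho_j=1$, then $e\geq r$ by i). So
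$v_j\leq j-r+1\leq2j+2-m$.
\end{proof}

We can now bound the number of syzygies on $H$ in the degree just below $r$.

\begin{proposition}\label{prop:key}
$q_{r-1}\leq w(w+1)/6$.
\end{proposition}

\begin{proof}
Put $k=r-1$, so that $w=2k+2-m$. We may assume that $e\leq k$. There are two
cases.

\medskip\noindent
{\bf Case I:} $v_{j+1}\geq v_j+3$ whenever $e\leq j\leq k$. By lemma
\ref{lem:rankone}~ii) we have $v_{k+1}\leq w+2$. Hence $v_{k-i}\leq w-1-3i$ for
$0\leq i\leq k-e$, and
\[
   q_k\leq\sum_{i\geq0}\max(w-1-3i,\,0)
      =\Big\lfloor\frac{w(w+1)}6\Big\rfloor .
\]

\noindent
{\bf Case II:} $v_{j+1}\leq v_j+2$ for some $j$ with $e\leq j\leq k$. Lemma
\ref{lem:rankone}~i) excludes $\rho_j=1$. So $\rho_j=2$ and $v_{j+1}=v_j+2$ by
lemma \ref{lem:growth}~i). Let $N$ be generated by the elements of $\oM$ of
degree at most $j$. By lemma \ref{lem:growth}~ii), $N$ contains all elements of
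$\oM$ of degree at most $j+1$. So $N$ is invariant. Let $F\subseteq E$ be the
reflexive sheaf of rank two given by proposition \ref{prop:lift}. Then
$H^0(F(k))=0$, and $F_H/\tN$ has finite length.

Write $c_1(F)=-n$, $c=c_2(F)-n^2/4$ and $y_i=i+2-n/2$. The Riemann--Roch formula
reads
\begin{equation}\label{eq:rr}
   \chi(F(i))=\frac13\,y_i\,(y_i^2-1-3c)+\frac12\,c_3(F),\qquad
   \chi(F_H(i))=y_i(y_i-1)-c .
\end{equation}
By lemma \ref{lem:growth}~ii), $\dim N_i$ is a polynomial in $i$ for $i\geq j$.
So in this range it equals $\chi(\tN(i))$, which is $\chi(F_H(i))$ minus a
nonnegative constant. Comparing first differences we find $v_j=2j+2-n$. Put
\[
   s=k-j,\qquad u=2k+2-n=v_j+2s .
\]
Then $y_k=u/2+1$. Lemma \ref{lem:growth}~i) and iii) give
\begin{equation}\label{eq:u}
   2s+2\leq u\leq w .
\end{equation}

We first show that
\begin{equation}\label{eq:c}
   c\geq\frac{y_k^2-1}{3}=\frac{u(u+4)}{12}.
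\end{equation}
This is Hartshorne's inequality \cite[theorem 0.1]{h2}, which has a short proof
in our situation. For $i\geq j$ the group $H^1(F_H(i))$ is a quotient of
$H^1(\tN(i))=0$. So multiplication by $h$ maps $K\otimes H^2(F(i-1))$
injectively to $K\otimes H^2(F(i))$. It follows that $H^2(F(k))=0$, and hence
$\chi(F(k))\leq0$. A reflexive sheaf of rank two on $\PP^3$ has $c_3\geq0$
\cite[proposition 2.6]{h1}. Since $y_k>0$, (\ref{eq:rr}) gives (\ref{eq:c}).

From (\ref{eq:rr}) and (\ref{eq:c}) we obtain
\begin{equation}\label{eq:N}
   \dim N_k\leq\frac{u(u+2)}4-\frac{u(u+4)}{12}=\frac{u(u+1)}6 .
\end{equation}
On the other hand, lemma \ref{lem:growth}~ii) and (\ref{eq:u}) show that
\[
   \dim N_k\geq\sum_{i=0}^s(u-2i)=(s+1)(u-s)\geq\frac{(s+1)(u+2)}2 .
\]
Hence $s<u/3\leq(w+u+1)/6$.

It remains to compare $N$ with $\oM$. They agree in degree $j$. For
$j<i\leq k$ we have $\dim N_i-\dim N_{i-1}=2i+2-n$, while $v_i\leq2i+2-m$ by
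lemma \ref{lem:growth}~iii). The difference of these two expressions is
$n-m=w-u\geq0$. So (\ref{eq:N}) gives
\[
   q_k\leq\dim N_k+s(w-u)
      \leq\frac{u(u+1)}6+\frac{(w+u+1)(w-u)}6=\frac{w(w+1)}6 .\qedhere
\]
\end{proof}

Put $\varepsilon(m,w)=(m-w-2)/3$ if $w\equiv1\bmod3$, and $\varepsilon(m,w)=0$
otherwise. Summing our estimates over the degrees gives the main inequality.

\begin{theorem}\label{thm:forms}
Let four forms of degree $m$ define a subscheme of $\PP^3$ of finite length
$\tau$. Let $r$ be an integer with $m/2\leq r\leq m-1$, and put $w=2r-m$. If
the forms have no syzygy of degree less than $r$, then
\[
   \tau\leq\frac34\,m^3-\frac1{12}\,mw(w+4)-\varepsilon(m,w).
\]
\end{theorem}

\begin{proof}
The hypothesis is (\ref{eq:hyp}). Put $L=m-1-r$, so that $m=w+2L+2$. By lemma
\ref{lem:rankone}~ii),
\[
   q_{r-1+i}\leq q_{r-1}+iw+i(i+1)\qquad\text{for }1\leq i\leq L .
\]
Since $M_{r-1}=0$, summing (\ref{eq:restrict}) over $r\leq j\leq m-2$ gives
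\[
   2\dim M_{m-2}\leq2Lq_{r-1}+wL(L+1)+\frac23\,L(L+1)(L+2).
\]
If we replace $q_{r-1}$ by its bound $w(w+1)/6$ from proposition
\ref{prop:key}, the right hand side becomes
\[
   \frac13\,L(w+2L+2)(w+L+2)=\frac1{12}\,m\big(m^2-(w+2)^2\big).
\]
If $w\equiv1\bmod3$, the integer $q_{r-1}$ is at most $w(w+1)/6-1/3$, and we
may subtract $2L/3=\varepsilon(m,w)$. Now lemma \ref{lem:defect} gives
\[
   \tau\leq\frac{2m^3+m}3+\frac{m\big(m^2-(w+2)^2\big)}{12}-\varepsilon(m,w),
\]
which is the assertion.
\end{proof}

\section{Applications}

We apply theorem \ref{thm:forms} and the second part of lemma \ref{lem:defect}
to the partial derivatives of the equation of a surface.

\begin{theorem}\label{thm:surfaces}
Let $X\subset\PP^3$ be a complex surface of degree $d\geq3$ with isolated
singularities. Put $m=d-1$, $r=r(X)$ and $w=2r-m$, and assume that $2r\geq d$.
Then
\[
   \tau(X)\leq
   \begin{cases}
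      \dfrac34\,m^3-\dfrac1{12}\,mw(w+4)-\varepsilon(m,w)
          &\text{if } r\leq d-2,\\[2ex]
      \dfrac23\,(m^3-m)&\text{if } r=d-1.
   \end{cases}
\]
\end{theorem}

As $w\geq1$, this is always strictly smaller than (\ref{eq:old}). For octic
surfaces the two bounds are as follows.
\[
   \begin{array}{|l||c|c|c|c|}\hline
      r&4&5&6&7\\\hline\hline
      \text{du Plessis and Wall}&259&273&301&343\\\hline
      \text{theorem \ref{thm:surfaces}}&253&245&231&224\\\hline
   \end{array}
\]
For $r=d-2$ the bound equals $(2m^3+m)/3$, and it cannot be lowered.

\begin{proposition}\label{prop:sharp}
For every $d\geq4$ there is a surface $X$ of degree $d$ with two singular
points, $r(X)=d-2$ and $\tau(X)=(2m^3+m)/3$.
\end{proposition}

\begin{proof}
We use coordinates $x_0,x,y,z$. Let $T_i$ be the Chebyshev polynomial of degree
$i$, and put
\[
   \varphi_t=x^m\big(T_m(y/x)-T_{m-1}(z/x)+t\big),\qquad t\in\CC .
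\]
The plane curve $\{\varphi_t=0\}$ meets the line $x=0$ only in $(0:0:1)$, and
it is smooth there. So it is irreducible, and for general $t$ it is smooth. For
$t=0$ its singularities are $\binom{m-1}2$ nodes, and its genus is zero. Hence
no nonzero form of degree $m-3$ vanishes at all nodes. Equivalently, the nodes
impose independent conditions in degree $m-3$.

We claim that for $t=0$ every relation
\begin{equation}\label{eq:rel}
   ax^m+b_1\partial_x\varphi_t+b_2\partial_y\varphi_t+b_3\partial_z\varphi_t=0,
   \qquad\deg a=m-3,\quad\deg b_i=m-2,
\end{equation}
is trivial. Indeed $a$ vanishes at the nodes, so $a=0$. Now apply (\ref{eq:cb})
to two general linear combinations of the three derivatives, as in lemma
\ref{lem:defect}. It shows that the space of syzygies of degree $m-2$ has
dimension equal to the defect of the nodes in degree $m-3$, which is zero. By
semicontinuity, the claim holds for general $t$. It then also holds for
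relations of lower degree. Fix a general $t$, write $\varphi=\varphi_t$, and
put
\[
   f=x_0\varphi+x^{m+1},\qquad X=\{f=0\}.
\]

Consider a syzygy of $f$ of degree at most $m-2$. We write it as a vector field
$\sum_jx_0^j(a_j\partial_{x_0}+\theta_j)$ annihilating $f$, where the forms
$a_j$ and the vector fields $\theta_j$ involve only $x,y,z$. With
$\theta_{-1}=0$, the coefficient of $x_0^j$ gives
\[
   a_j\varphi+\theta_{j-1}(\varphi)+(m+1)\,x^m\theta_j(x)=0 .
\]
For $j=0$ we get $a_0=\theta_0(x)=0$, since $\varphi$ and $x^m$ are coprime.
For $j\geq1$, Euler's formula turns the equation into a relation
(\ref{eq:rel}), or one of lower degree. So $\theta_j(x)=0$ and
\[
   m\,\theta_{j-1}=-a_j\,(x\partial_x+y\partial_y+z\partial_z).
\]
Applying both sides to $x$ gives $a_j=0$, and then $\theta_{j-1}=0$. Hence
$r(X)\geq m-1$.

The singular points of $X$ are $P=(1:0:0:0)$ and $P'=(0:0:0:1)$. At $P'$ the
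functions $x_0,\varphi,y$ are local coordinates, and modulo $\varphi$ the
function $x$ is $y^m$ times a unit. So $P'$ has type $A_{m(m+1)-1}$.

At $P$ we use an estimate due to Wahl \cite{wahl}. Let $Q$ be the local Milnor
algebra of $\varphi+x^{m+1}$, with maximal ideal $\fm$. Its associated graded
algebra is the Jacobian algebra of $\varphi$. The latter has dimension
$(m-1)^3$ and is Gorenstein with socle degree $3m-6$. By Euler's formula the
class of $f$ lies in $\fm^{m+1}$. Hence
\[
   \dim fQ\leq\dim Q/\fm^{m-3}+\dim\fm^{2m-2}=2\binom{m-1}3 .
\]
The Tjurina number of $P$ is $\dim Q/fQ$, so
\[
   \tau(X)\geq(m-1)^3-2\binom{m-1}3+m(m+1)-1=\frac{2m^3+m}3 .
\]
Theorem \ref{thm:surfaces} now excludes $r(X)=m$ and gives equality.
\end{proof}

At the other end of the range, for $d=2r$, the bound of theorem
\ref{thm:surfaces} is $\frac34(m^3-m)+1$. The next example misses it by one.

\begin{example}
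Let $d=2r\geq4$, let $G=X_1^2+X_2^2+X_3^2-2(X_1X_2+X_1X_3+X_2X_3)$, and put
\[
   g=G(x_1^r,x_2^r,x_3^r),\qquad f=g+x_0^d .
\]
The plane curve $\{g=0\}$ is one of the nearly free curves of \cite{aglm}. The
conic $\{G=0\}$ touches the three coordinate lines, so the singularities of
$\{g=0\}$ are $3r$ points of type $A_{r-1}$. Hence the surface $X=\{f=0\}$ has
\[
   \tau(X)=3r(r-1)(d-1)=\frac34\,(m^3-m).
\]
We check that $r(X)\geq r$. Expanding in powers of $x_0$, a syzygy of $f$ of
degree less than $r$ yields one of $g$. We may take it to be an eigenvector of
the diagonal group $\mu_r^3$, and then each of its components is a multiple of
a monomial. Write $G_i=\partial G/\partial X_i$. After cancelling a common
monomial, the syzygy becomes a linear dependence with constant coefficients,
either among the $G_i$ or among the $X_iG_i$. Both triples are linearly
independent, so $r(X)\geq r$. Theorem \ref{thm:surfaces} excludes $r(X)>r$.
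\end{example}

Finally, the term $mw(w+4)/12$ in theorem \ref{thm:forms} is exact for
infinitely many values of $w$.

\begin{example}
Let $w>0$ with $w\equiv0$ or $2\bmod6$. Then $c=w(w+4)/12$ is an integer. By
Hartshorne and Hirschowitz \cite{hh}, there is a vector bundle $F_0$ of rank
two on $\PP^3$ with $c_1=0$ and $c_2=c$, each twist of which has at most one
nonzero cohomology group. By (\ref{eq:rr}) we have $\chi(F_0(w/2-1))=0$, so
$H^0(F_0(w/2-1))=0$.

Let $m$ be even and large, and put $F=F_0(-m/2)$ and $r=(m+w)/2$. Then $F^\vee$
is globally generated. Three general sections of it degenerate along a
Cohen--Macaulay curve $B$ and give an exact sequence
\[
   0\longrightarrow F\longrightarrow\cO^3
    \xrightarrow{\ (g_1,g_2,g_3)\ }\cI_B(m)\longrightarrow0 .
\]
Comparing Chern classes gives $\deg B=3m^2/4-c$. Let $g_0$ be a general form of
degree $m$. Then $g_0,\ldots,g_3$ define a scheme of length
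\[
   \tau=m\deg B=\frac34\,m^3-\frac1{12}\,mw(w+4).
\]
In a relation $\sum a_ig_i=0$ of degree $r-1$, the form $a_0$ lies in
$H^0(\cI_B(r-1))\cong H^1(F_0(w/2-1-m))$, which vanishes for large $m$. The
remaining components form a section of $F(r-1)=F_0(w/2-1)$, so they vanish too.
Thus the four forms have no syzygy of degree less than $r$, and equality holds
in theorem \ref{thm:forms}. For these $m$ and $r$, any improvement of theorem
\ref{thm:surfaces} must use that the four forms are partial derivatives.
\end{example}

\end{document}
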